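\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Polar decomposition and integration on supergroups]
{Polar decomposition and invariant integration on $OSp(m|2n)$ and $U(p|q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The formulae of Coulembier and Zhang for the invariant integrals on the supergroups $OSp(m|2n)$ and $U(p|q)$ are proved by one short argument. The first block column of the supergroup lies in a flat superspace on which the supergroup acts linearly. Writing the flat Berezin integral in ordinary matrix polar coordinates produces the invariant integral, and its density is the classical Jacobian of those coordinates. No invariant derivation has to be calculated. A direct proof of uniqueness is included.
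\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Averages over the orthosymplectic and unitary supergroups occur throughout the supersymmetric treatment of random matrices, and their evaluation calls for an explicit substitute for the Haar measure. Scheunert and Zhang \cite{SZ1, SZ2} established the uniqueness of invariant integrals and their existence for the classical Lie supergroups. Guhr \cite{Guhr} had earlier expressed the measure on $U(p|q)$ in Gelfand--Tzetlin coordinates.

Coulembier and Zhang \cite{CZ} found particularly simple formulae. They parametrised each supergroup by a point of its underlying Lie group and a rectangular matrix $\theta$ of Grassmann variables. Their main results, \cite[Theorems 5.5 and 6.4]{CZ}, state that the unique invariant integrals are
\begin{align}
\label{introOSp}
\int_{OSp(m|2n)}f&=\int_{O(m)\times Sp(2n)}\int d\theta\,\det(I_m-\theta^TJ\theta)^{-1/2}f,\\
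\label{introU}
\int_{U(p|q)}f&=\int_{U(p)\times U(q)}\int d\theta\, f.
\end{align}
A recent application of \eqref{introU} can be found in \cite{Por}.

The proof in \cite{CZ} is the only one we know for these formulae in all dimensions. It reduces invariance to a condition on the Harish-Chandra pair and then expands every odd invariant derivation in the chosen coordinates, which involves differentiating matrix square roots. Partial integration leads to a system of differential equations, which the density is shown to satisfy. The two families of supergroups need separate calculations.

In Theorem \ref{main} we prove both formulae at once, together with uniqueness, without any of these steps. The only Jacobian we calculate is that of the polar decomposition $u=x\sqrt P$ of an ordinary square matrix. It equals $(\det P)^{-1/2}$ over $\mR$ and is constant over $\mC$, and these are the two densities above. Beyond the basic language of supermanifolds, the proof uses only ordinary analysis and Haar measure. In particular it assumes no result of \cite{CZ}, no existence or uniqueness theorem for integrals on supergroups, and no theory of Berezinians.

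The ingredients have precedents. The coordinates, like the formulae, are due to \cite{CZ}. Integration over the supersphere by means of a Dirac distribution in flat superspace was developed in \cite{CDS, Cou}, and Lemma \ref{stiefel} is a matrix version of that construction. It is remarked in \cite{CZ}, with reference to \cite{Cou}, that the integral on $OSp(m|2n)$ can be built by iterating supersphere integrals, and Voronov \cite{Vor} calculated the volumes of complex Stiefel supermanifolds from fibrations over superspheres. Here all even columns are treated at once, which leads directly to the coordinates of \cite{CZ}. Matrix Dirac distributions are a familiar way of writing ordinary Haar measures, see e.g.\ \cite[Appendix A]{ABKN}, and the measure on $OSp(1|2)$ is derived from one on the ambient supermatrices in \cite[Appendix E.8.2]{FM}. Passing to a Gram matrix and shifting variables by nilpotent terms are techniques of superbosonization \cite{LSZ, Som}. Our integration in stages is an elementary instance of the principle studied by Alldridge and Hilgert \cite{AH}, and our uniqueness proof is the classical Fubini argument for Haar measure.

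Section \ref{prelim} contains the facts from calculus that are needed, and Section \ref{outline} explains the idea. Section \ref{groups} introduces the supergroups and proves the theorem. Section \ref{conclusion} gives a summary.

\section{Preliminaries}
\label{prelim}

We write $\Lambda$ for an arbitrary finitely generated real Grassmann algebra. A superfunction is a polynomial in odd coordinates whose coefficients are smooth functions of even coordinates. It is evaluated at a $\Lambda$-point by a finite Taylor expansion in the nilpotent parts, and it is determined by these values as $\Lambda$ varies. Identities between smooth functions therefore remain valid at $\Lambda$-points.

A linear functional $T$ is extended to functions with coefficients in $\Lambda$ by $T(\lambda f)=\lambda T(f)$. The Berezin integral $\int d\theta$ takes the coefficient of the product of all odd coordinates, in a fixed order. The number of odd coordinates will always be even, so this functional is even and causes no signs.

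\begin{definition}
\label{definv}
A linear functional $T$ on a translation-stable space of functions on a Lie supergroup $\cG$ is left-invariant if
\[
T_g\big[f(hg)\big]=T(f)
\]
for all $f$, all $\Lambda$ and all $h\in\cG(\Lambda)$. The subscript indicates the variable on which $T$ acts.
\end{definition}

This is the condition $(id\otimes T)\circ\mu^\sharp=1_{\cG}T$ of \cite{CZ}, with $\mu$ the multiplication, evaluated at $h$. On spaces of smooth functions, functionals are understood to be continuous, so that $id\otimes T$ is defined on the completed tensor product. No such condition is imposed for polynomial functions.

\begin{lemma}
\label{calculus}
\begin{enumerate}
\item[(i)] Let $U\subset\mR^D$ be open, $\chi\in\cC^\infty_c(U)$ and $\Psi\in\cC^\infty(U)\otimes\Lambda$. For a constant vector $\nu$ of even nilpotent elements of $\Lambda$,
\[
\int_U\chi(t+\nu)\Psi(t)\,dt=\int_U\chi(t)\Psi(t-\nu)\,dt.
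\]
\item[(ii)] A superfunction on $\mR^{D|N}$ with Schwartz coefficients and with integral zero is a sum of first-order partial derivatives of superfunctions with Schwartz coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integrands are $\phi(t+\nu)$ and $\phi(t)$, where $\phi(t)=\chi(t)\Psi(t-\nu)$. By the finite Taylor expansion they differ by derivatives of compactly supported functions.

(ii) A term which lacks one of the odd coordinates is a derivative with respect to that coordinate. The coefficient $\phi$ of the remaining term has integral zero, so its Fourier transform vanishes at the origin. By Hadamard's lemma and a cut-off, this transform is $\sum_j\xi_j\psi_j(\xi)$ with Schwartz functions $\psi_j$. Transforming back writes $\phi$ as a sum of derivatives.
\end{proof}

Let $\mK$ be $\mR$ or $\mC$, put $\beta=\dim_\mR\mK$, and denote the conjugate transpose by $\dagger$. We write $K=\{x\in\mK^{k\times k}\mid x^\dagger x=I_k\}$, and $\Omega$ for the cone of positive definite Hermitian matrices in $\mK^{k\times k}$. The next formula is the classical Jacobian behind the Wishart distribution, see e.g.\ \cite[Chapter 2]{Mui} for the real case.

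\begin{lemma}
\label{polar}
Let $du$ and $dP$ be Lebesgue measures and $dx$ a Haar measure. There is a constant $C>0$ such that, for all $\phi\in\cC_c(GL(k;\mK))$,
\[
\int_{\mK^{k\times k}}\phi(u)\,du=C\int_\Omega dP\,(\det P)^{\beta/2-1}\int_K dx\,\phi(x\sqrt P).
\]
\end{lemma}

\begin{proof}
The group $GL(k;\mK)$ acts transitively on $\Omega$ by $P\mapsto w^\dagger Pw$. This map has Jacobian $|\det w|^{\beta(k-1)+2}$, as is clear for diagonal $w$ and follows in general from the singular value decomposition. The invariant measure on $\Omega$, unique up to a constant, is thus $(\det P)^{-\beta(k-1)/2-1}dP$.

The measure $|\det u|^{-\beta k}du$ is invariant under $u\mapsto uw$, so its image under the proper map $GL(k;\mK)\to\Omega$, $u\mapsto u^\dagger u$, is a multiple of this invariant measure. Multiplying by $|\det u|^{\beta k}=(\det P)^{\beta k/2}$ shows that the image of $du$ is $C(\det P)^{\beta/2-1}dP$. Finally, we may replace $\phi(u)$ on the left-hand side by the average of $\phi(xu)$ over $x\in K$, which depends only on $u^\dagger u$.
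\end{proof}

\section{Outline of the construction}
\label{outline}

This section is only a guide to the proof. After a function on $OSp(m|2n)$ or $U(p|q)$ has been integrated over right translations by $Sp(2n)$ or $U(q)$, it depends only on the first block column $v$ of the supermatrix. This column consists of an even square block $u$ and an odd block $\theta$, subject to an orthonormality relation $u^\dagger u+\hat\theta\theta=I$.

Left translation acts linearly on $v$. It preserves both the flat Berezin integral and the Gram matrix $u^\dagger u+\hat\theta\theta$, so it should preserve
\[
\delta(u^\dagger u+\hat\theta\theta-I)\,du\,d\theta .
\]
In polar coordinates $u=x\sqrt P$, the Dirac distribution sets $P=I-\hat\theta\theta$. By Lemma \ref{polar}, what remains is a multiple of
\[
\det(I-\hat\theta\theta)^{\beta/2-1}\,dx\,d\theta .
\]
This gives \eqref{introOSp} for $\beta=1$ and \eqref{introU} for $\beta=2$. To obtain a proof we replace $\delta$ by an arbitrary test function.

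\section{The Lie supergroups $OSp(m|2n)$ and $U(p|q)$}
\label{groups}

\subsection{Definition}

The following notation covers both families:
\[
\begin{array}{c|c|c|c|c|c|c}
\cG&\mK&\beta&k|l&J&K&L\\ \hline
OSp(m|2n)&\mR&1&m|2n&\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)&O(m)&Sp(2n;\mR)\\
U(p|q)&\mC&2&p|q&iI_q&U(p)&U(q)
\end{array}
\]
In each case $J^\dagger=-J$ and $L=\{y\in\mK^{l\times l}\mid y^\dagger Jy=J\}$. We assume $k,l\ge1$, since otherwise $\cG$ is an ordinary group.

Matrices have entries in $\mK\otimes\Lambda$, and complex conjugation acts on the factor $\mK$ only. Hence $(MN)^\dagger=\pm N^\dagger M^\dagger$ for matrices whose entries have a fixed parity, with a minus sign exactly when both are odd. For a supermatrix of size $k|l$, with $a,d$ even and $b,c$ odd, put
\[
g=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
g^\star=\begin{pmatrix}a^\dagger&c^\dagger\\-b^\dagger&d^\dagger\end{pmatrix},\qquad
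H=\begin{pmatrix}I_k&0\\0&J\end{pmatrix}.
\]
The sign rule gives $(gh)^\star=h^\star g^\star$.

\begin{definition}
The group $\cG(\Lambda)$ consists of the supermatrices $g$ with $g^\star Hg=H$, that is,
\begin{equation}
\label{relations}
a^\dagger a+c^\dagger Jc=I_k,\qquad a^\dagger b+c^\dagger Jd=0,\qquad -b^\dagger b+d^\dagger Jd=J.
\end{equation}
\end{definition}

We identify $x\in K$ with $\diag(x,I_l)$ and $y\in L$ with $\diag(I_k,y)$. For an odd $l\times k$ matrix $\theta$, set
\[
\hat\theta=\theta^\dagger J,\qquad A=\sqrt{I_k-\hat\theta\theta},\qquad B=\sqrt{I_l-\theta\hat\theta},\qquad
s(\theta)=\begin{pmatrix}A&-\hat\theta\\ \theta&B\end{pmatrix},
\]
where the square roots are finite binomial series. The next lemma recovers the coordinates of \cite{CZ}.

\begin{lemma}
\label{coordinates}
The elements of $\cG(\Lambda)$ are precisely the matrices
\begin{equation}
\label{param}
g(x,y,\theta)=x\,s(\theta)\,y=\begin{pmatrix}xA&-x\hat\theta y\\ \theta&By\end{pmatrix}
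\end{equation}
with $x\in K(\Lambda)$, $y\in L(\Lambda)$ and $\theta$ odd. The coordinates $x,y,\theta$ are unique, and are polynomial in the entries of $g$ and their conjugates. Moreover,
\begin{equation}
\label{inverse}
g(x,y,\theta)^{-1}=g(x^{-1},y^{-1},-y^{-1}\theta x^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat\theta^\dagger=-J\theta$, so $(\hat\theta\theta)^\dagger=\hat\theta\theta$ and $(\theta\hat\theta)^\dagger J=J\theta\hat\theta$. Comparing power series term by term gives
\[
A^\dagger=A,\qquad B^\dagger J=JB,\qquad A\hat\theta=\hat\theta B,\qquad \theta A=B\theta.
\]
For $s(\theta)$, the left-hand sides in \eqref{relations} are therefore $A^2+\hat\theta\theta=I_k$, $-A\hat\theta+\hat\theta B=0$ and $J(\theta\hat\theta+B^2)=J$. Thus \eqref{param} lies in $\cG(\Lambda)$. The same identities give $s(\theta)^{-1}=s(-\theta)$. Conjugation by $\diag(x,y)$ sends $s(\theta)$ to $s(y\theta x^{-1})$, and \eqref{inverse} follows.

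Conversely, let $g\in\cG(\Lambda)$. We are forced to take $\theta=c$ and $x=aA^{-1}$, and the first relation in \eqref{relations} gives $x^\dagger x=I_k$. The element $s(-\theta)x^{-1}g$ of $\cG(\Lambda)$ has first block column $\binom{I_k}{0}$. By the other two relations it equals $\diag(I_k,y)$ with $y\in L(\Lambda)$. All these operations are polynomial.
\end{proof}

As a supermanifold, $\cG$ is thus $K\times L\times\mR^{0|\beta kl}$. The odd coordinates are the entries of $\theta$, or their real and imaginary parts if $\mK=\mC$. They generate a Grassmann algebra $\Lambda_{\beta kl}$. The form $\tr\hat\theta\theta$ is a sum of terms $\pm2\xi\eta$ in which every odd coordinate occurs exactly once, so
\begin{equation}
\label{gauss}
\int d\theta\,e^{-\tr\hat\theta\theta}\ne0.
\end{equation}

\subsection{Action on rectangular supermatrices}

Let $\cV$ be the flat superspace of block columns $v=\binom u\theta$, with $u$ an even $k\times k$ matrix and $\theta$ an odd $l\times k$ matrix. We write $\int_\cV=\int du\int d\theta$ and $F(v)=F(u,\theta)$. The Gram matrix
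\[
Q(v)=(u^\dagger,\theta^\dagger)Hv=u^\dagger u+\hat\theta\theta
\]
is Hermitian. For $h\in\cG(\Lambda)$, the relation $h^\star Hh=H$ gives $Q(hv)=Q(v)$.

\begin{lemma}
\label{flat}
For $h\in\cG(\Lambda)$ and a superfunction $\Phi$ on $\cV$ with Schwartz coefficients, $\int_\cV\Phi(hv)=\int_\cV\Phi(v)$.
\end{lemma}

\begin{proof}
Suppose first that $\Phi$ is a partial derivative of a superfunction $\Psi$ with Schwartz coefficients. Since $v\mapsto hv$ is linear and invertible, the chain rule expresses $\Phi(hv)$ as a combination of the partial derivatives of $\Psi(hv)$ with constant coefficients in $\Lambda$. Both integrals then vanish.

The claim also holds for $\Phi=e^{-\tr Q}$, because this function is invariant. Its integral is non-zero by \eqref{gauss}. By Lemma \ref{calculus}(ii), every $\Phi$ is therefore a multiple of $e^{-\tr Q}$ plus a sum of derivatives.
\end{proof}

The density is determined in the following step.

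\begin{lemma}
\label{stiefel}
For a smooth superfunction $F$ on $\cV$, put
\[
S(F)=\int_Kdx\int d\theta\,(\det A)^{\beta-2}F(xA,\theta).
\]
Then $S_v[F(hv)]=S(F)$ for all $h\in\cG(\Lambda)$.
\end{lemma}

\begin{proof}
For $P\in\Omega$ define
\[
S^P(F)=\int_Kdx\int d\theta\,\det(P-\hat\theta\theta)^{\beta/2-1}
F\Big(x\sqrt{P-\hat\theta\theta},\,\theta\Big).
\]
This is a smooth function of $P$ whose value at $P=I_k$ is $S(F)$. Take $\chi\in\cC_c^\infty(\Omega)$, extended by zero to all Hermitian matrices. The coefficients of $\chi(Q(v))$ have compact support in $GL(k;\mK)$. We apply Lemma \ref{polar} to each coefficient of $\chi(Q(v))F(v)$, and then Lemma \ref{calculus}(i) with $\nu=\hat\theta\theta$:
\begin{align*}
&\int_\cV\chi(Q(v))F(v)\\
&\qquad=C\int d\theta\int_\Omega dP\,\chi(P+\hat\theta\theta)\,(\det P)^{\beta/2-1}\int_Kdx\,F(x\sqrt P,\theta)\\
&\qquad=C\int_\Omega dP\,\chi(P)\,S^P(F).
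\end{align*}
By Lemma \ref{flat} and the invariance of $Q$, the first expression does not change when $F(v)$ is replaced by $F(hv)$. As $\chi$ is arbitrary, $S^P(F)$ does not change either, for any $P\in\Omega$. Now take $P=I_k$.
\end{proof}

\subsection{Invariant integration on $OSp(m|2n)$ and $U(p|q)$}

Let $\cF$ be either of the following two spaces of functions on $\cG$.
\begin{enumerate}
\item[(a)] The space $\cC^\infty_c(K\times L)\otimes\Lambda_{\beta kl}$. Here $\int_Ldy$ is the Haar integral. For $U(p|q)$ this space contains all smooth superfunctions.
\item[(b)] The regular functions, that is, the polynomials in the real coordinates of $x,y,\theta$. Here $\int_Ldy$ is the Haar integral if $L=U(q)$. If $L=Sp(2n;\mR)$, it is the Haar integral of the same polynomial over the compact form $USp(2n)$, as in \cite{CZ}.
\end{enumerate}
By Lemma \ref{coordinates}, both spaces are stable under translations and inversion. In every case $\int_Kdx$ and $\int_Ldy$ are invariant under translations and inversion. For the Haar integrals this holds because the groups are unimodular. For polynomials on $Sp(2n;\mR)$, the functional is well defined and inherits these properties from $USp(2n)$, because both groups are Zariski dense in $Sp(2n;\mC)$.

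\begin{theorem}
\label{main}
The functional
\begin{equation}
\label{formula}
\int_\cG f=\int_Kdx\int_Ldy\int d\theta\,(\det A)^{\beta-2}f\big(g(x,y,\theta)\big)
\end{equation}
on $\cF$ is non-zero and left-invariant, and every left-invariant functional on $\cF$ is a scalar multiple of it. It is also invariant under inversion and right translations. The density is $(\det A)^{-1}$ for $OSp(m|2n)$ and $1$ for $U(p|q)$.
\end{theorem}

\begin{remark}
The matrix $X$ of \cite{CZ} is our $g$ with the sign of the upper right block reversed. This change turns their defining relations into \eqref{relations}, their signed comultiplication into ordinary matrix multiplication, and their parametrisation into \eqref{param}, with the same $x,y,\theta$. (In the unitary case they write $\psi$ for $\theta$.) Their Theorem 5.5 is thus case (b) with $\beta=1$, and their Theorem 6.4 is case (a) with $\beta=2$. Case (a) with $\beta=1$ is the version for compact supports stated at the end of their Section 5.
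\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply the product of all odd coordinates by a function on $K\times L$ of integral $1$. This gives an even element $e\in\cF$ with $\int_\cG e=1$, so the functional is non-zero.

\emph{Left invariance.} For $f\in\cF$ put $\phi(x,\theta)=\int_Ldy\,f(g(x,y,\theta))$. Extend the coefficients of $\phi$ smoothly from the compact submanifold $K$ to $\mK^{k\times k}$, and set $F(u,\theta)=\phi(uA^{-1},\theta)$. Then $\int_\cG f=S(F)$.

Write $v(g)$ for the first block column of $g$. Since $g(x,y_0,\theta)\,y=g(x,y_0y,\theta)$, the left invariance of $\int_L$ gives
\[
\int_Ldy\,f(gy)=F(v(g)).
\]
This is an identity of superfunctions of $g$, so we may substitute $g=h\,x\,s(\theta)$ with $h\in\cG(\Lambda)$. The first block column of this matrix is $h\binom{xA}{\theta}$. Hence
\[
\int_{\cG,g}f(hg)=\int_Kdx\int d\theta\,(\det A)^{\beta-2}F\Big(h\tbinom{xA}{\theta}\Big)=S_v[F(hv)],
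\]
which equals $S(F)=\int_\cG f$ by Lemma \ref{stiefel}.

\emph{Inversion and right invariance.} For $x\in K$ and $y\in L$, the linear substitution $\theta\mapsto-y^{-1}\theta x^{-1}$ sends $\hat\theta\theta$ to $x\hat\theta\theta x^{-1}$. It therefore fixes $\det A$ and $\tr\hat\theta\theta$. Like any linear substitution it multiplies $\int d\theta$ by a constant, and by \eqref{gauss} this constant is $1$. Equation \eqref{inverse} and the inversion invariance of $\int_K\int_L$ now give $\int_{\cG,g}f(g^{-1})=\int_\cG f$. Inversion exchanges left and right translations, so $\int_\cG$ is right-invariant as well.

\emph{Uniqueness.} Let $T$ be left-invariant and $f\in\cF$. Then
\begin{align*}
T(e)\int_\cG f&=T_g\int_{\cG,h}f(hg)\,e(g)=\int_{\cG,h}T_g\big[f(hg)\,e(g)\big]\\
&=\int_{\cG,h}T_g\big[f(g)\,e(h^{-1}g)\big]=T_g\int_{\cG,h}f(g)\,e(h^{-1}g)=T(f).
\end{align*}
The first equality is the right invariance of $\int_\cG$, and the third is the left invariance of $T$. The last follows from $\int_{\cG,h}e(h^{-1}g)=\int_{\cG,h}e(hg)=1$. The other two interchange $T$ with the even functional $\int_\cG$. In case (b) this is allowed because the integrands are finite sums of products of a function of $h$ and a function of $g$. In case (a) the integrands are smooth and compactly supported in $(h,g)$, so Fubini's theorem for distributions applies. Thus $T=T(e)\int_\cG$.
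\end{proof}

\section{Conclusion}
\label{conclusion}

Theorem \ref{main} contains both main results of \cite{CZ}, in all dimensions and on the same function spaces. The calculation of the invariant derivations and the differential equations for the density have been replaced by the change of variables in Lemma \ref{stiefel}. This also explains why the two formulae differ: each density is the value at $P=I_k-\hat\theta\theta$ of the polar Jacobian $(\det P)^{\beta/2-1}$, whose exponent is $-1/2$ for real matrices and $0$ for complex matrices.

\end{document}
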